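\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\bA{{\mathbf A}}
\newcommand\bF{{\mathbf F}}
\newcommand\bG{{\mathbf G}}
\newcommand\bP{{\mathbf P}}
\newcommand\bT{{\mathbf T}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\sx[1]{\langle\Delta^{#1}\rangle}
\newcommand\lam{\langle\lambda\rangle}
\newcommand\Req{\mathrm R}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Iso{Iso}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator*\holim{holim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
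\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[proposition]{Remarks}

\title[Grothendieck--Serre for normal crossings]{The Grothendieck--Serre problem for normal crossings schemes via higher R-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the generically trivial torsors over a semilocal simple normal crossings scheme of any dimension over an infinite field, and over more general unions of smooth strata. The structure group may be any reductive group scheme with isotrivial radical; no isotropy is assumed. The torsors correspond to homotopy classes of sections, over the dual complex, of the classifying spaces of simplicial groups $\mathbf G^\flat$. The homotopy groups of $\mathbf G^\flat$ are higher analogues of the group of R-equivalence classes. If the group is constant and the strata are rational, the torsors are classified by maps from the dual complex to one space $B\mathbf G^\flat(k)$, and homotopy groups of every degree can contribute. We prove that $\mathbf G^\flat$ has the same homotopy type on a regular semilocal domain containing an infinite field and on its fraction field, and that restriction to a normal crossings subscheme is a Kan fibration. Both proofs transplant the poles of a rational section from a curve to the projective line.
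\end{abstract}

\maketitle

\section{Introduction and Main results}
\subsection{} According to the Grothendieck--Serre conjecture, a torsor under a reductive group scheme $\bG$ over a regular semilocal domain is determined by its generic fiber. This is a theorem for rings containing a field~\cite{FP,Panin}. For unramified rings it was recently proved by Liu~\cite{Liu}, after the work in~\cite{Ces,Fedorov,CF}. Over singular rings the statement is false~\cite{Ojanguren}, and one would like to know what has to be added to the generic fiber in order to recover the torsor. We answer this question for normal crossings singularities. In fact, we work with the following larger class of schemes.

Let $k$ be a field. A semilocal $k$-scheme is called \emph{essentially smooth\/} if it is the semilocalization of a smooth affine $k$-scheme at finitely many points.

\begin{definition}\label{def:Arr}
A \emph{regular arrangement\/} over $k$ is a reduced semilocal $k$-scheme $X$ with a finite set $\Sigma$ of essentially smooth integral closed subschemes, called \emph{strata}, which cover $X$ and satisfy two conditions:

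(i) the intersection of two strata is a disjoint union of strata;

(ii) the scheme-theoretic intersection of two unions of strata is reduced.

\noindent We order $\Sigma$ by inclusion and write $|\Sigma|$ for its order complex.
\end{definition}

A semilocalization of a simple normal crossings variety is a regular arrangement; here $|\Sigma|$ is the barycentric subdivision of the dual complex. Semilocalizations of Stanley--Reisner schemes give further examples, and in this way $|\Sigma|$ can be any finite polyhedron.

Let $\Delta^n$ be the hyperplane $s_0+\ldots+s_n=1$ in $\A^{n+1}$. For a semilocal ring $A$, let $A\sx n$ be obtained from $A[\Delta^n]$ by inverting the polynomials whose values at all the vertices are units. As $n$ varies, we get a simplicial ring. For an $A$-group scheme $\bG$, we define the simplicial group of \emph{rational simplices}
\[
    \bG^\flat(A):=\bG(A\sx\bullet).
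\]
Its group of components is the group $\bG(A)/\Req$ of R-equivalence classes, defined by Manin over fields and by Gille and Stavrova~\cite{GS} over rings. We regard the groups $\pi_n\bG^\flat(A)$ as higher R-equivalence groups. Here is our main result.

\begin{theorem}\label{th:Main}
Let $(X,\Sigma)$ be a regular arrangement over an infinite field $k$. Let $\bG$ be a reductive $X$-group scheme with isotrivial radical. Then there is a canonical bijection
\[
    \{\text{generically trivial $\bG$-torsors over $X$}\}/{\simeq}\ \xrightarrow{\ \sim\ }\ \pi_0\holim_{S\in\Sigma}B\bG^\flat(S),
\]
and the map $\bG^\flat(X)\to\holim_{S\in\Sigma}\bG^\flat(S)$ is a weak equivalence. Moreover, for every stratum $S$ the map $\bG^\flat(S)\to\bG^\flat(k(S))$ is a weak equivalence.
\end{theorem}

In Section~\ref{sect:Simplices} we deduce this theorem and the two corollaries below from Theorems~\ref{th:Gersten} and~\ref{th:Lifting}.

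\begin{remarks}\label{rem:rem}
(a) The condition on the radical holds if $\bG$ is semisimple, or is defined over $k$, or is the pullback of a group scheme over a normal Noetherian scheme~\cite[Exp.~X, thm.~5.16]{SGA3}. Applying the theorem to the group schemes $\Aut(\cE)$, we get a description of every fiber of the map sending a torsor to its generic fiber.

(b) Suppose that $X$ has two components meeting along one stratum, with function fields $K_1$, $K_2$, and $K_{12}$. Then the theorem identifies the generically trivial torsors with the double cosets in $\bG(K_{12})/\Req$ of the images of $\bG(K_1)/\Req$ and $\bG(K_2)/\Req$.

(c) Let $(R,I)$ be a Henselian pair, where $R$ is a regular semilocal domain containing $k$, and suppose that $X=\Spec R/I$. Let $\bG$ be defined over $R$. Then $H^1(R,\bG)=H^1(X,\bG)$ by~\cite[Thm.~2.1.6]{BC}, and this set injects into $H^1(\Frac R,\bG)$ by~\cite{FP}. Thus each nontrivial element of the set in Theorem~\ref{th:Main} gives a nontrivial torsor over $\Frac R$ that becomes trivial after Henselization at any point of $X$. This is a higher-dimensional form of the obstruction to the local-global principle studied in~\cite{HHK,CHHKPS}.

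(d) All rings in this paper contain an infinite field. In particular, we do not prove the conjecture for ramified regular rings; see~\cite{Guo,Tur} for recent progress in that case.
\end{remarks}

For constant groups and rational strata the answer is purely topological.

\begin{corollary}\label{cor:Rational}
Let $(X,\Sigma)$ be a regular arrangement over an infinite field $k$ such that the function fields of the strata are stably rational over $k$. Let $\bG$ be a reductive $k$-group. Then the generically trivial $\bG$-torsors over $X$ are classified by the homotopy classes of maps $|\Sigma|\to B\bG^\flat(k)$. In particular, all of them are trivial if $|\Sigma|$ is contractible, for example, if $X$ is the spectrum of a local ring of a Stanley--Reisner $k$-algebra.
\end{corollary}

If $|\Sigma|$ is a graph, only the group $\bG(k)/\Req$ enters. In general, no fixed truncation of $\bG^\flat$ is enough.

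\begin{corollary}\label{cor:Spheres}
For every $n\ge1$ there are a field $k$ of characteristic zero and a $k$-torus $\bT$ with the following property. Let $X$ be the semilocalization at the vertices of the normal crossings divisor $s_0\cdots s_{n+1}=0$ in $\Delta^{n+1}_k$. Then $X$ carries a nontrivial $\bT$-torsor that is trivial over every proper union of irreducible components.
\end{corollary}

\subsection{Higher R-equivalence} The following two theorems on $\bG^\flat$ contain the geometry needed for Theorem~\ref{th:Main}. The first is a Grothendieck--Serre theorem for all the groups $\pi_n\bG^\flat$.

\begin{theorem}\label{th:Gersten}
Let $R$ be a regular semilocal domain containing an infinite field, and let $K$ be its fraction field. For every reductive $R$-group scheme $\bG$, the map $\bG^\flat(R)\to\bG^\flat(K)$ is a weak equivalence.
\end{theorem}

The second is a homotopy lifting property.

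\begin{theorem}\label{th:Lifting}
Let $X$ be a Noetherian semilocal scheme over an infinite field $k$, and let $Z\subset X$ be a closed subscheme that is a regular arrangement. For every reductive $X$-group scheme $\bG$ with isotrivial radical, the restriction map $\bG^\flat(X)\to\bG^\flat(Z)$ is a Kan fibration.
\end{theorem}

In particular, an element of $\bG(Z)$ extends to $X$ as soon as its R-equivalence class does. Note that $X$ may have arbitrary singularities.

\subsection{History and overview of the proof}
Our starting point is Fedorov's paper~\cite{Fedorov}. There $\bG$ is simply-connected and isotropic, and the gluing data of a torsor are written as products of unipotent elements, which can be approximated and lifted freely. For an anisotropic group we use rational paths in place of unipotent elements. When many strata meet, the paths have to be compared with each other, and this leads to simplices of all dimensions.

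The role of R-equivalence for torsors over degenerate curves was found by Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala, and Suresh~\cite{CHHKPS}. They express the failure of the local-global principle over a semi-global field through $\bG(k)/\Req$ and the reduction graph; this is the model for Theorem~\ref{th:Main}. The map $\bG(R)/\Req\to\bG(K)/\Req$ was studied in~\cite{GS}, in particular for tori and for isotropic groups, and it is bijective for Henselian discrete valuation rings by~\cite[Thm.~2.4]{CesKT}. Lifting of homotopies from the residue field of a local ring is studied for simply-connected groups in~\cite{RRW}. These works concern $\pi_0\bG^\flat$, while for Theorem~\ref{th:Main} we need all degrees and subschemes $Z$ with several components. We borrow the semilocal simplices from Levine~\cite{Levine}, and the passage from fibrations to Mayer--Vietoris squares from Karoubi and Villamayor~\cite{KV}.

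\subsubsection{} The proof has three ingredients.

(a) Let $\delta$ be a rational map from a relative curve to $\bG$. A function on the curve lets us transplant the poles of $\delta$ to $\P^1$. The result is a torsor over $\P^1$, and a trivialization of this torsor is a rational path with the same poles as $\delta$. Patching of this kind is standard in the subject; see~\cite{CTO,FP}. We make use of the uniqueness of the path, which controls its restrictions to all closed subschemes at once.

(b) For Theorem~\ref{th:Gersten} we apply (a) to a curve through the diagonal. The poles of a simplex need not stay away from the boundary of an affine curve. Therefore we construct a \emph{complete\/} smooth curve, over a dense open part of which the two pullbacks of $\bG$ agree. The resulting torsor is trivialized, at the cost of extra poles, by~\cite[Thm.~7]{Fedorov}.

(c) For Theorem~\ref{th:Lifting} we would like to retract $X$ onto a component of $Z$, respecting the strata. We construct a multivalued retraction, defined on a finite \'etale cover of $X$. On the unwanted sheets we contract the simplex to a vertex, in the spirit of the dilation arguments of~\cite{Quillen76,Liu}. Then we use (a) to assemble the poles from all the sheets into one path over $X$.

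\subsection{Notations} Semilocal schemes are affine. For $X=\Spec A$ we write $X\sx n:=\Spec A\sx n$ and $\bG^\flat(X):=\bG^\flat(A)$. The scheme $X\sx n$ is flat over $X$; its closed points are the vertices of the closed fibers. If $X'\to X$ is finite, then $X'\sx n=X'\times_XX\sx n$. We write $A\lam$ for $A\sx1$ with a coordinate $\lambda$ in which the vertices are $0$ and $1$. Thus $A\lam\sx n=A\sx n\lam$.

Reductive group schemes have connected fibers, and torsors are right torsors. A torsor is \emph{generically trivial\/} if it is trivial at the generic points of all irreducible components. Homotopy limits over $\Sigma$ are taken along the restriction maps. A scheme of negative dimension is empty.

\section{Rational simplices and gluing of torsors}\label{sect:Simplices}
Throughout this section we assume Theorems~\ref{th:Gersten} and~\ref{th:Lifting}. The first lemma does not depend on them.

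\begin{lemma}\label{lm:Homotopy}
The two maps $\bG^\flat(A\lam)\to\bG^\flat(A)$ given by $\lambda=0$ and $\lambda=1$ are homotopic, naturally in $A$.
\end{lemma}
\begin{proof}
An $n$-simplex of the simplicial interval is a monotone map $\theta\colon[n]\to[1]$. The morphism $(\theta,\mathrm{id})\colon\Delta^n\to\Delta^1\times\Delta^n$ takes vertices to vertices, so it gives a homomorphism $A\lam\sx n\to A\sx n$. Together these homomorphisms define the homotopy.
\end{proof}

Let $X$, $\Sigma$, and $\bG$ be as in Theorem~\ref{th:Main}. Every union of strata $Y\subset X$ is again a regular arrangement. Consider the simplicial groupoid whose objects are the $\bG$-torsors over $Y$ that are trivial over each stratum of $Y$, and in which the simplicial set of morphisms from $\cE$ to $\cE'$ is $\Iso(\cE,\cE')(Y\sx\bullet)$. Let $\cB(Y)$ be its classifying space. Then
\[
    \cB(Y)\simeq\bigsqcup_\cE B\Aut(\cE)^\flat(Y),
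\]
where $\cE$ runs over the isomorphism classes of objects. For a stratum $S$ we have $\cB(S)\simeq B\bG^\flat(S)$.

\begin{proposition}\label{pr:MV}
Let $Y_1$ and $Y_2$ be unions of strata. Put $Y:=Y_1\cup Y_2$ and $Y_{12}:=Y_1\cap Y_2$. Then the square
\[
\begin{CD}
\cB(Y) @>>> \cB(Y_1)\\
@VVV @VVV\\
\cB(Y_2) @>>> \cB(Y_{12})
\end{CD}
\]
is homotopy Cartesian.
\end{proposition}
\begin{proof}
By Milnor patching (see, for example,~\cite[Prop.~3.1]{Liu}), a torsor over $Y$ is the same as a triple $(\cE_1,\cE_2,\phi)$, where $\cE_i$ is a torsor over $Y_i$ and $\phi$ is an isomorphism of the restrictions to $Y_{12}$. Fix objects $\cE_1$ and $\cE_2$, and let $\Phi$ be the set of such isomorphisms. The components of $\cB(Y)$ lying over $(\cE_1,\cE_2)$ are the orbits of $\Aut(\cE_1)(Y_1)\times\Aut(\cE_2)(Y_2)$ on $\Phi$. The corresponding components of the homotopy fiber product are the orbits of the same group on $\pi_0\Iso(\cE_1,\cE_2)(Y_{12}\sx\bullet)$, which is a quotient of $\Phi$. Two elements of $\Phi$ with the same image in this quotient differ by an R-trivial element of $\Aut(\cE_1)(Y_{12})$. The group scheme $\Aut(\cE_1)$ has the same radical as $\bG_{Y_1}$, so this element extends to $Y_1$ by Theorem~\ref{th:Lifting}. Hence the two sets of orbits coincide.

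It remains to compare the loop spaces at an object $\cE$. Since $Y\sx n$ is flat over $Y$ and $\Aut(\cE)$ is affine, we have
\[
    \Aut(\cE)^\flat(Y)=\Aut(\cE)^\flat(Y_1)\times_{\Aut(\cE)^\flat(Y_{12})}\Aut(\cE)^\flat(Y_2).
\]
By Theorem~\ref{th:Lifting} this is a fiber product along a fibration, so it is a homotopy fiber product.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{th:Main} from Theorems~\ref{th:Gersten} and~\ref{th:Lifting}]
For a union of strata $Y$, let $\Sigma(Y)$ be the set of strata contained in $Y$. We show by induction on the cardinality of $\Sigma(Y)$ that
\begin{equation}\label{eq:holim}
    \cB(Y)\to\holim_{S\in\Sigma(Y)}\cB(S)
\end{equation}
is a weak equivalence. This is clear if $Y$ is empty or is a stratum. Otherwise, let $Y_1$ be an irreducible component of $Y$ and let $Y_2$ be the union of the other components. The nerve of $\Sigma(Y)$ is the union of the nerves of $\Sigma(Y_1)$ and $\Sigma(Y_2)$, and these meet along the nerve of $\Sigma(Y_1\cap Y_2)$. So the right-hand sides of~\eqref{eq:holim} form a homotopy Cartesian square. The left-hand sides do so by Proposition~\ref{pr:MV}, which completes the induction.

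Now take $Y=X$. By~\cite{FP}, a generically trivial torsor is trivial over every irreducible component of $X$, and hence over every stratum. Thus $\pi_0\cB(X)$ is the set of classes of generically trivial torsors, and we get the first assertion. The second follows by taking loop spaces at the trivial torsor. The third is Theorem~\ref{th:Gersten}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Rational}]
Let $F$ be an extension field of $k$. The substitution $t\mapsto\lambda t$ defines a homomorphism $F\langle t\rangle\to F\langle t\rangle\lam$. By Lemma~\ref{lm:Homotopy}, the map $\bG^\flat(F)\to\bG^\flat(F\langle t\rangle)$ is therefore a homotopy equivalence. By Theorem~\ref{th:Gersten}, $\bG^\flat(F)\to\bG^\flat(F(t))$ is a weak equivalence. Hence so is $\bG^\flat(k)\to\bG^\flat(k(S))$ for every stratum $S$, and thus also $\bG^\flat(k)\to\bG^\flat(S)$. The homotopy limit in Theorem~\ref{th:Main} is then that of a constant diagram, that is, the space of maps $|\Sigma|\to B\bG^\flat(k)$. For a local ring of a Stanley--Reisner algebra, the strata are localizations of coordinate subspaces and $\Sigma$ has a smallest element, so $|\Sigma|$ is contractible.
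\end{proof}

To prove Corollary~\ref{cor:Spheres} we compute the homotopy groups for tori. Given a $k$-torus $\bT$, put $\bF_0:=\bT$ and choose successive flasque resolutions
\begin{equation}\label{eq:flasque}
    1\to\bF_{i+1}\to\bP_i\to\bF_i\to1,
\end{equation}
where $\bP_i$ is quasi-trivial and $\bF_{i+1}$ is flasque; see~\cite{CTS}.

\begin{lemma}\label{lm:Tori}
For $n\ge0$ we have $\pi_n\bT^\flat(k)\simeq H^1(k,\bF_{n+1})$.
\end{lemma}
\begin{proof}
The torus $\bP_0$ is the group of units of an \'etale $k$-algebra. A simplex $\gamma$ of $\bP_0^\flat(k)$ with trivial boundary is contracted by $1+\lambda(\gamma-1)$, so $\bP_0^\flat(k)$ is contractible by Lemma~\ref{lm:Homotopy}. We have $H^1(k\sx n,\bP_0)=0$ because $k\sx n$ is semilocal. Since $\bF_1$ is flasque, the map
\[
    H^1(k,\bF_1)=H^1(\A^n_k,\bF_1)\to H^1(k\sx n,\bF_1)
\]
is surjective~\cite[\S2]{CTS}; evaluation at a vertex shows that it is injective. We obtain an exact sequence
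\[
    1\to\bF_1^\flat(k)\to\bP_0^\flat(k)\to\bT^\flat(k)\to H^1(k,\bF_1)\to1
\]
whose last term is a constant simplicial group. Thus $\pi_0\bT^\flat(k)=H^1(k,\bF_1)$ and $\pi_n\bT^\flat(k)=\pi_{n-1}\bF_1^\flat(k)$ for $n\ge1$. Now use induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Spheres}]
Here $|\Sigma|$ is an $n$-sphere, while the complex attached to a nonempty proper union of components is contractible. By Corollary~\ref{cor:Rational} and Lemma~\ref{lm:Tori}, it suffices to find $k$ and $\bT$ with $H^1(k,\bF_n)\ne0$.

Choose a Galois extension of $\Q$ with group $\Pi=(\Z/3)^2$, and work with the tori that it splits. Put $L_0:=\bigoplus_{H\subset\Pi}\Z[\Pi/H]$. The modules over $\End_\Pi(L_0)$ are the cohomological Mackey functors for $\Pi$. This ring has infinite global dimension because $\Pi$ is a noncyclic $p$-group with $p$ odd~\cite{BW}. Every finitely generated module has a second syzygy of the form $\Hom_\Pi(L_0,L)$, where $L$ is a $\Pi$-lattice. Hence we can choose $L$ so that $\Hom_\Pi(L_0,L)$ has projective dimension greater than $n$. Let $\bT$ be the torus with cocharacter lattice $L$.

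The functor $\Hom_\Pi(L_0,-)$ takes permutation lattices to projective modules. It preserves the exactness of the cocharacter sequences of~\eqref{eq:flasque}, since the $\bF_{i+1}$ are flasque. Therefore $\bF_n$ is not a direct factor of a quasi-trivial torus. By~\cite[Prop.~7.4]{CTS}, the $\bF_n$-torsor $\bP_{n-1}\to\bF_{n-1}$ has no rational section. So $H^1(k,\bF_n)\ne0$ for $k:=\Q(\bF_{n-1})$, and $\bT_k$ is the required torus.
\end{proof}

\section{Multisections and complete curves}\label{sect:Curves}
The aim of this section is Proposition~\ref{pr:Twist}. It supplies the covers and the curves used later, together with an identification of the relevant group schemes over them. Throughout, $X$ is a connected Noetherian semilocal scheme with infinite residue fields.

\subsection{A Bertini lemma} The following statement is of a familiar kind; compare~\cite[Prop.~4.3]{Fedorov}.

\begin{lemma}\label{lm:Bertini}
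Let $\overline M\subset\P^r_X$ be a closed subscheme, and let $M\subset\overline M$ be an open subscheme that is smooth of pure relative dimension $d$ over $X$. Let $T\subset M$ be a closed subscheme, finite and unramified over $X$. Let $0\le e\le d$. For each closed point $x\in X$, assume that $\dim(\overline M_x-M_x)<d-e$, and let $F_x\subset\overline M_x$ be a closed subset of dimension less than $d$. Then there is a closed subscheme $B\subset\overline M$ with $T\subset B\subset M$, smooth of pure relative dimension $e$ over $X$, such that $\dim((B_x\cap F_x)-T_x)<e$ for all closed $x$.
\end{lemma}
\begin{proof}
The scheme $T_x$ is finite \'etale over $k(x)$. For large $l$, the forms of degree $l$ vanishing on $T_x$ generate its ideal and embed $\P^r_x-T_x$ in a projective space. By Bertini's Theorem, $d-e$ general such forms cut $M_x$ transversally, have no common zero on $\overline M_x-M_x$, and cut $F_x-T_x$ in dimension less than $e$. We can choose them over the infinite field $k(x)$. The ideal sheaf of $T$ surjects onto the direct sum of the ideal sheaves of the $T_x\subset\P^r_x$. By Serre vanishing, for large $l$ the chosen forms lift simultaneously to forms over $X$ vanishing on $T$. Let $B$ be their zero scheme in $\overline M$. Along the closed fibers, $B$ is contained in $M$ and is smooth of relative dimension $e$ by the Jacobian criterion. Since $B$ is proper over $X$, this holds everywhere.
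\end{proof}

\subsection{Twisted products}\label{sect:Twist}
Let $X$ be a scheme over a field $k$, and let $\bG$ be a reductive $X$-group scheme with isotrivial radical. Let $\bG_0$ be the split $k$-group of the same type. The automorphism group of $\bG_0$ is the semidirect product of $\bG_0^{\ad}$ and the constant group of outer automorphisms~\cite[Exp.~XXIV, thm.~1.3]{SGA3}. The latter acts on the radical with finite kernel. So the torsor of outer isomorphisms between $\bG_0$ and $\bG$ is split by a finite Galois cover, and it reduces to a finite subgroup $\Theta$. Thus $\bG$ is the twist of $\bG_0$ by a torsor $\cP\to X$ under the smooth affine $k$-group $\bA:=\bG_0^{\ad}\rtimes\Theta$.

Let $N$ be a smooth affine $k$-scheme and $\cQ\to N$ be an $\bA$-torsor. Write $\bG_N$ for the corresponding twist of $\bG_0$. Let $M\to X\times_kN$ be the scheme of isomorphisms between the pullbacks of $\cP$ and $\cQ$, and let $p\colon M\to N$ be the projection. Over $M$, the pullbacks of $\bG$ and $\bG_N$ are canonically identified. As an $X$-scheme, $M=(\cP\times_k\cQ)/\bA$ is the twist of the smooth affine $k$-scheme $\cQ$ by $\cP$.

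\begin{proposition}\label{pr:Twist}
Let $T\subset M$ be a closed subscheme, finite and unramified over $X$. Let $N'\subset N$ be a nowhere dense closed subset.

{\rm(a)} There is a closed subscheme $B\subset M$ containing $T$, finite and \'etale over $X$, such that every closed point of $B$ lying over $N'$ belongs to $T$.

{\rm(b)} Assume that $k$ is perfect and $N$ is integral of positive dimension. Then there are a smooth projective relative curve $C$ over $X$, an open subscheme $C^\circ\subset C$, and a closed $X$-embedding $C^\circ\to M$ whose image contains $T$, such that $C^\circ-p^{-1}(N')$ is dense in the closed fibers of $C$.
\end{proposition}
\begin{proof}
In (a) we may treat the connected components of $N$ separately. So in both cases we may assume that $\cQ$ has pure dimension $d$. Embed $\cQ$ equivariantly as a closed subscheme of a representation $V$ of $\bA$, and let $\overline\cQ$ be its closure in $\P(V\oplus k)$. The twist $\overline M$ of $\overline\cQ$ by $\cP$ is projective over $X$, and $M-p^{-1}(N')$ is dense in its fibers. Let $F_x$ be the complement of this open set in $\overline M_x$. Lemma~\ref{lm:Bertini} with $e=0$ gives (a).

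For (b), replace $\overline\cQ$ with its normalization. The action of the smooth group $\bA$ lifts, and the pullback of $\cO(1)$ is equivariant and ample, so the twist $\overline M$ is again projective. Since $k$ is perfect, the fibers of $\overline M$ are smooth outside codimension two. Apply Lemma~\ref{lm:Bertini} with $e=1$ to the smooth locus of $\overline M$. We get a curve $C$, and we put $C^\circ:=C\cap M$.
\end{proof}

\section{Lifting of simplices: Proof of Theorem~\ref{th:Lifting}}\label{sect:Lifting}

\subsection{Transplanting poles}\label{sect:Poles}
Let $A$ be a Noetherian semilocal ring and $\bG$ be a reductive $A$-group scheme.

\begin{definition}\label{def:Polar}
A \emph{polar datum\/} $(C,W,\pi,\delta)$ over $A$ consists of a smooth separated relative curve $C$ over $A$, an $A$-finite closed subscheme $W\subset C$, an element $\delta\in\bG(C-W)$, and an $A$-morphism $\pi\colon C\to\P^1_A$ that is \'etale along $W$ and restricts to a closed embedding $W\to\A^1_A$. A \emph{solution\/} is an element $\Gamma\in\bG(\P^1_A-\pi(W))$ such that $\Gamma(\infty)=1$ and $(\pi^*\Gamma)^{-1}\delta$ extends to a neighborhood of $W$.
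\end{definition}

The subscheme $W$ is open and closed in $\pi^{-1}(\pi(W))$. Hence it has an open neighborhood $V$ such that $\pi|_V$ is \'etale and $V\cap\pi^{-1}(\pi(W))=W$. The schemes $V$ and $\P^1_A-\pi(W)$ form an elementary distinguished square. We use $\delta$ to glue the trivial torsors over them (see~\cite[Lm.~4.7]{Fedorov}). We get a torsor $\cE_\delta$ over $\P^1_A$ with a section $\epsilon$ over $\P^1_A-\pi(W)$ such that $(\pi^*\epsilon)\delta$ extends to $V$.

\begin{lemma}\label{lm:Solution}
A polar datum has at most one solution, and the base change of a solution is a solution. A solution exists if one exists over the residue field of every closed point of $\Spec A$.
\end{lemma}
\begin{proof}
The rule $\Gamma\mapsto\epsilon\Gamma$ identifies solutions with global sections of $\cE_\delta$ that agree with $\epsilon$ at infinity. This is compatible with base change, and uniqueness follows from $\bG(\P^1_A)=\bG(A)$. By~\cite[Prop.~3.1]{CF}, a $\bG$-torsor over $\P^1_A$ that is trivial on the closed fibers is a pullback from $\Spec A$. As $\cE_\delta$ is trivial at infinity, it is then trivial, and the last assertion follows.
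\end{proof}

\subsection{A multivalued retraction}\label{sect:Retraction}
Let $X$, $Z$, and $\bG$ be as in Theorem~\ref{th:Lifting}, with $X$ connected. Choose $\cP$ as in Section~\ref{sect:Twist}. Let $Z_0,\ldots,Z_m$ be the irreducible components of $Z$. For $I\subset\{1,\ldots,m\}$ put $Z_I:=\bigcap_{i\in I}Z_i$, where $Z_\emptyset:=X$.

Realize $Z_0$ as a semilocalization of a smooth integral affine $k$-scheme $U$, and let $U_i\subset U$ be the closure of $Z_0\cap Z_i$. After shrinking $U$, all intersections of the $U_i$ are smooth and $\cP|_{Z_0}$ extends to $U$. Put
\[
    N:=U\times\A^m,\qquad N_i:=U_i\times\{t_i=0\},\qquad N_I:=\bigcap_{i\in I}N_i.
\]
The extra coordinates $t_1,\ldots,t_m$ ensure that $N_I\cap N_j$ is nowhere dense in $N_I$ for $j\notin I$. Let $\cQ$ be the pullback of the extended torsor to $N$, form $M$ as in Section~\ref{sect:Twist}, and let $M_I\subset M$ be the preimage of $Z_I\times N_I$. The morphism $Z_0\to U\times\{0\}$ and the identity of $\cP|_{Z_0}$ give a section $\sigma\colon Z_0\to M$. Note that $\sigma(Z_0\cap Z_I)\subset M_I$.

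\begin{lemma}\label{lm:Retraction}
There are closed subschemes $B_I\subset M_I$, finite and \'etale over $Z_I$, such that $B_I$ contains $\sigma(Z_0\cap Z_I)$ and contains $B_J$ for all $J\supset I$.
\end{lemma}
\begin{proof}
We construct the $B_I$ by descending induction on $|I|$. Let $T_I$ be the scheme-theoretic union of $\sigma(Z_0\cap Z_I)$ and the $B_J$ with $J\supsetneq I$. We will also ensure that

($*$) a closed point of $B_I$ outside $T_I$ does not lie over $N_j$ for any $j\notin I$.

\noindent If $T_I$ is unramified over $Z_I$, then Proposition~\ref{pr:Twist}(a), applied to $N_I$ over each connected component of $Z_I$, gives the required $B_I$. So we only have to check that $T_I$ is unramified at each closed point $y$.

We claim that if $y\in B_J\cap B_{J'}$ with $J,J'\supsetneq I$, then $y\in B_{J\cup J'}$. This is clear if $y\in\sigma(Z_0)$. Otherwise, choose a maximal $J''\supset J$ with $y\in B_{J''}$. Then $y\notin T_{J''}$. Since $y$ lies over $N_{J'}$, property ($*$) gives $J'\subset J''$. Thus $y\in B_{J''}\subset B_{J\cup J'}$, as claimed.

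Pass to the strict Henselization of $X$ at the image of $y$, and localize at a point over $y$. Each piece of $T_I$ through this point becomes the graph of a section of $M$ over the pullback of $Z_J$ or of $Z_0\cap Z_I$. Any two of these sections agree on the scheme-theoretic intersection of their domains: both graphs contain $B_{J\cup J'}$, or both contain $\sigma(Z_0\cap Z_J)$. By Definition~\ref{def:Arr}, the domains generate a distributive lattice of closed subschemes, so the sections glue to a section over the union. Locally $T_I$ is its graph, and hence is unramified.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Lifting}}
We may assume that $X$ is connected. Use $s=(s_1,\ldots,s_n)$ as coordinates on $\Delta^n$, so that the origin is a vertex. Call an $n$-simplex \emph{normalized\/} if it is trivial on the faces $s_1=0$, \ldots, $s_n=0$. By~\cite[Ch.~II, \S3, Prop.~1]{Quillen67}, it suffices to show that for $n\ge1$ every normalized $\gamma\in\bG(Z\sx n)$ lifts to a normalized element of $\bG(X\sx n)$.

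We induct on the number of components of $Z$, the case of empty $Z$ being trivial. By the induction hypothesis we can lift the restriction of $\gamma$ to $Z_1\cup\ldots\cup Z_m$. Dividing by this lift, we may assume that $\gamma$ is trivial over $Z_1,\ldots,Z_m$.

We use the notation of Section~\ref{sect:Retraction}. After shrinking $U$, there is $h\in\cO(U)[s]$, with invertible values at the vertices, such that $\gamma|_{Z_0}$ extends to the open subset $h\ne0$ of $U\times\Delta^n$. By density, this extension is trivial over each $U_i$ and on each face $s_j=0$ with $j\ge1$. Take $B:=B_\emptyset$ and $B_i:=B_{\{i\}}$ from Lemma~\ref{lm:Retraction}. Pulling back along $B\to U$, we get a section $\gamma_B$ of $\bG$ over the subset $h\ne0$ of $B\times\Delta^n$. It equals $\gamma$ over $\sigma(Z_0)$ and is trivial over each $B_i$.

The subscheme $\sigma(Z_0)$ is open and closed in $B\times_XZ_0$, and $B_i$ is open and closed in $B\times_XZ_i$. Their complements are closed subschemes of $B$ disjoint from $\sigma(Z_0)$. Thus there is $a\in\cO(B)$ that equals $1$ on $\sigma(Z_0)$, vanishes on all these complements, and vanishes at all closed points of $B$ outside $\sigma(Z_0)$.

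We now define a polar datum over $X\sx n$. Let $C:=\P^1_{B\sx n}$, with coordinate $z$. Choose $l>\deg h$, and put
\[
    f(z):=z^l\,h(as/z)/h(0),\qquad W:=\{f=0\},\qquad\delta:=\gamma_B(as/z).
\]
The polynomial $f$ is monic and divisible by $z$. So $W$ is finite over $X\sx n$, we have $\delta\in\bG(C-W)$, and $\delta(\infty)=1$. At each closed point of $B\sx n$ the point $as$ is a vertex. Hence $f(1)$ is a unit, and $W$ does not meet the section $z=1$.

For a unit $c\in\cO(B)$ equal to $1$ on $\sigma(Z_0)$, consider the \'etale morphism
\[
    \pi\colon C\to\P^1_{X\sx n},\qquad z\mapsto1+c(z-1).
\]
Over a geometric closed point of $X\sx n$, the curve $C$ is a disjoint union of lines indexed by geometric points $b$ of $B$. At most one of these points lies on $\sigma(Z_0)$. For each of the others $a(b)=0$, so $W$ is supported at $z=0$, which is mapped to $1-c(b)$. The residue fields are infinite, so we can choose $c$ such that the values $1-c(b)$ are distinct and avoid the roots of $f$ on the remaining line. Then $\pi|_W$ is a closed embedding on the closed fibers, and thus a closed embedding by Nakayama's Lemma. Therefore $(C,W,\pi,\delta)$ is a polar datum.

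Over $Z_0\sx n$ we have $\delta=1$ on the sheets other than $\sigma(Z_0)$, so $\gamma(s/z)$ is a solution there. Over $Z_i\sx n$ with $i\ge1$, over the faces $s_j=0$ with $j\ge1$, and over the closed points of $X\sx n$ outside $Z_0\sx n$, we have $\delta=1$ on all sheets, so $1$ is a solution. In particular, there is a solution over every closed point. By Lemma~\ref{lm:Solution} there is a solution $\Gamma$ over $X\sx n$, and it restricts to the solutions just listed.

Since $\pi(W)$ misses the section $z=1$, we can form $\Gamma(1)\in\bG(X\sx n)$. This simplex is normalized, equals $\gamma$ over $Z_0$, and is trivial over $Z_1,\ldots,Z_m$. Hence it lifts $\gamma$.\qed

\section{Torsors over \texorpdfstring{$\P^1$}{P1} and proof of Theorem~\ref{th:Gersten}}\label{sect:Gersten}

\subsection{Solutions with extra poles} In general a polar datum has no solution. We show that it acquires one if we allow more poles. The input is the following result of Fedorov.

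\begin{proposition}\label{pr:Fedorov}
Let $A$ be a connected Noetherian semilocal ring with infinite residue fields, and let $\bG$ be a reductive $A$-group scheme. Let $\cG$ be a $\bG$-torsor over $\P^1_A$ that is trivial outside an $A$-finite closed subscheme $D\subset\A^1_A$. Assume that on each closed fiber the associated $\bG^{\ad}$-torsor comes from a Zariski locally trivial torsor under the simply-connected cover of $\bG^{\ad}$. Then there is an $A$-finite closed subscheme $Y\subset\A^1_A-D$ such that $\cG$ is trivial over $\P^1_A-Y$.
\end{proposition}
\begin{proof}
This is~\cite[Thm.~7]{Fedorov}. As in the proof of~\cite[Thm.~4]{Fedorov}, we take for $Y$ the disjoint union of a section of $\A^1_A-D$ and the subschemes given by~\cite[Lm.~5.2]{Fedorov}. The section exists because the residue fields are infinite.
\end{proof}

\begin{lemma}\label{lm:ExtraPoles}
Let $A$ and $\bG$ be as in Proposition~\ref{pr:Fedorov}, and let $(C,W,\pi,\delta)$ be a polar datum over $A$. Then there are an $A$-finite closed subscheme $D'\subset\A^1_A$ and $\Gamma\in\bG(\P^1_A-D')$ such that $\Gamma(\infty)=1$ and $(\pi^*\Gamma)^{-1}\delta$ extends to a neighborhood of $W$.
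\end{lemma}
\begin{proof}
Let $d$ be the degree of the simply-connected cover of $\bG^{\ad}$. Choose a nonconstant monic polynomial $f$ in the ideal of $\pi(W)$, and put $\psi(z):=z+f(z)^{2d}$. This is a finite endomorphism of $\P^1_A$ of degree divisible by $d$. It is the identity on $\pi(W)$ and is \'etale there. Hence $(C,W,\psi\pi,\delta)$ is a polar datum. Let $(\cE_\delta,\epsilon)$ be its torsor and section, and put $\cG:=\psi^*\cE_\delta$ and $D:=\psi^{-1}(\pi(W))$.

On a closed fiber, the adjoint torsor of $\cE_\delta$ is generically trivial, so it is induced from $\cO(1)$ by a cocharacter $\mu$ of $\bG^{\ad}$~\cite[thm.~3.8]{Gille}. Its pullback by $\psi$ is induced by $(\deg\psi)\mu$, which lifts to the simply-connected cover. By Proposition~\ref{pr:Fedorov}, $\cG$ has a section over $\P^1_A-Y$ with $Y\cap D=\emptyset$. Write this section as $(\psi^*\epsilon)\Gamma$ outside $D':=D\cup Y$, and normalize it so that $\Gamma(\infty)=1$. Its pullback by $\pi$ is a section of $\pi^*\cG$ near $W$, and so is $(\pi^*\psi^*\epsilon)\delta$. Their ratio is $(\pi^*\Gamma)^{-1}\delta$.
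\end{proof}

\subsection{Moving a simplex off the generic point}
\begin{proposition}\label{pr:Move}
Let $R$ be an essentially smooth semilocal domain over a perfect field $k$. Assume that $R$ has infinite residue fields, and put $K:=\Frac R$. Let $\bG$ be a reductive $R$-group scheme, and let $\gamma\in\bG(K\sx n)$ with $n\ge0$. Then there are $\gamma'\in\bG(R\sx n)$ and $H\in\bG(K\sx n\lam)$ such that
\[
    H|_{\lambda=0}=1,\qquad\gamma=H|_{\lambda=1}\cdot\gamma'.
\]
Moreover, whenever a face of $\gamma$ belongs to $\bG(R\sx{n-1})$, the corresponding face of $H$ belongs to $\bG(R\sx{n-1}\lam)$.
\end{proposition}
\begin{proof}
We may assume that $R\ne K$. The radical of $\bG$ is isotrivial because $R$ is normal. Choose $\cP$ over $X:=\Spec R$ as in Section~\ref{sect:Twist}. Realize $X$ as a semilocalization of a smooth integral affine $k$-scheme $N$ over which $\cP$ extends to a torsor $\cQ$. The identity of $\cP$ gives a section $\sigma\colon X\to M$ such that $p\sigma$ is the natural morphism $X\to N$.

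The simplex $\gamma$ is a section of $\bG_N$ over a subset $h\ne0$ of $N\times\Delta^n$, where $h\in\cO(N)[\Delta^n]$ has nonzero values at the vertices. Let $N'\subset N$ be the zero set of the product of these values. Proposition~\ref{pr:Twist}(b) with $T=\sigma(X)$ gives $C\supset C^\circ\supset\sigma(X)$.

Put $A:=R\sx n$, and let $\Omega\subset C^\circ_A$ be the open subscheme where $p^*h$ is invertible. The identification of group schemes over $M$ gives $\delta:=p^*\gamma\in\bG(\Omega)$. The complement of $\Omega$ in $C_A$ is proper over $A$ and has finite closed fibers, so it is finite over $A$. Let $W$ be the reduced union of this complement and the section $\sigma$.

A finite subscheme of a smooth curve over an infinite field embeds in $\A^1$. Indeed, the generators of its algebra of functions form an open subset of an affine space, which is nonempty over the algebraic closure. Apply this to the first infinitesimal neighborhoods of the closed fibers of $W$ in the closed fibers of $C_A$. Lift the resulting generators to a function $\pi$ on an affine neighborhood $V$ of $W$. Then $\pi$ is \'etale along $W$, and it embeds $W$ in $\A^1_A$ by Nakayama's Lemma. After a translation we have $\pi\sigma=0$.

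Apply Lemma~\ref{lm:ExtraPoles} to $(V,W,\pi,\delta)$. We get $\Gamma$ with $\Gamma(\infty)=1$ and a section $\eta$ of $\bG$ near $W$ such that
\begin{equation}\label{eq:factor}
    \pi^*\Gamma=\delta\eta^{-1}
\end{equation}
on a fiberwise dense open subset of a neighborhood of $W$. Put $\gamma':=\sigma^*\eta\in\bG(A)$.

Let $A'$ be a regular domain over $A$ such that $\delta_{A'}$ extends to a neighborhood of $\sigma$. By~\eqref{eq:factor}, $\pi^*\Gamma_{A'}$ extends as well. Since $\pi$ is \'etale along $\sigma$ and $\bG$ is affine, $\Gamma_{A'}$ then extends to a neighborhood of the zero section. In the coordinate $\lambda=1/(1+z)$ it is regular along $\lambda=0$ and $\lambda=1$, so it defines an element of $\bG(A'\lam)$.

This applies to $A'=K\sx n$, because over this ring $\sigma$ factors through $\Omega$. Let $H$ be the resulting element. Then $H|_{\lambda=0}=\Gamma(\infty)=1$. Since $\sigma^*\delta=\gamma$, the equality~\eqref{eq:factor} gives $H|_{\lambda=1}=\gamma(\gamma')^{-1}$.

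Finally, suppose that a face of $\gamma$ equals $\beta\in\bG(R\sx{n-1})$. Let $A'=R\sx{n-1}$ be the corresponding quotient of $A$. Spread $\beta$ out to a neighborhood of $X\sx{n-1}$ in $N\times\Delta^{n-1}$. Then $p^*\beta$ extends $\delta_{A'}$ to a neighborhood of $\sigma$. Hence $\Gamma_{A'}$ defines an element of $\bG(R\sx{n-1}\lam)$. This element is the corresponding face of $H$, because the two agree at the generic point.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Gersten}}
First let $R$ be as in Proposition~\ref{pr:Move}. We have an inclusion of Kan complexes $\bG^\flat(R)\subset\bG^\flat(K)$. Let $\gamma$ be an $n$-simplex of $\bG^\flat(K)$ whose boundary lies in $\bG^\flat(R)$. The proposition gives an $n$-simplex $H\gamma'$ of $\bG^\flat(K\lam)$ whose boundary lies in $\bG^\flat(R\lam)$. Its values at $\lambda=1$ and $\lambda=0$ are $\gamma$ and $\gamma'$. By the naturality in Lemma~\ref{lm:Homotopy}, $\gamma$ is homotopic, as a map of pairs, to a simplex of $\bG^\flat(R)$. This holds for all $n\ge0$, so the inclusion is a weak equivalence.

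In general, by Popescu's Theorem~\cite[Tag~07GC]{Stacks}, $R$ is a filtered colimit of smooth domains over its prime field. Semilocalize these at the preimages of the maximal ideals of $R$, and call the results $R_\alpha$. We may assume that $\bG$ is defined over all the $R_\alpha$. We may also assume that each $R_\alpha$ contains an infinite field. This is automatic in characteristic zero. If $R$ contains $\mathbb F_p(t)$, it suffices to lift $t$, because the nonzero polynomials in $t$ are then units of $R_\alpha$. Otherwise $R$ contains an infinite algebraic extension of $\mathbb F_p$, and we use this perfect field instead of the prime field.

Let $R'_\alpha$ be the localization of $R_\alpha$ at the kernel of $R_\alpha\to R$. The case already proved applies to $R_\alpha$ and to $R'_\alpha$, which have the same fraction field. Hence $\bG^\flat(R_\alpha)\to\bG^\flat(R'_\alpha)$ is a weak equivalence. The colimit of the $R'_\alpha$ is $K$, and $\bG^\flat$ commutes with filtered colimits. The theorem follows.\qed

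\begin{thebibliography}{CHHKPS}

\bibitem[BC]{BC} A.~Bouthier and K.~\v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem[BW]{BW} S.~Bouc and P.~Webb, \emph{On the projective dimensions of Mackey functors}, Algebr. Represent. Theory \textbf{20} (2017).

\bibitem[\v{C}es1]{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Grothendieck--Serre in the quasi-split unramified case}, Forum Math. Pi \textbf{10} (2022).

\bibitem[\v{C}es2]{CesKT} K.~\v{C}esnavi\v{c}ius, \emph{Kneser--Tits over fields of cohomological dimension $\le2$}, with an appendix by A.~Bouthier and F.~Scavia, arXiv:2611.27803.

\bibitem[\v{C}F]{CF} K.~\v{C}esnavi\v{c}ius and R.~Fedorov, \emph{Unramified Grothendieck--Serre for isotropic groups}, arXiv:2311.08660.

\bibitem[CHHKPS]{CHHKPS} J.-L. Colliot-Th\'el\`ene, D.~Harbater, J.~Hartmann, D.~Krashen, R.~Parimala, and V.~Suresh, \emph{Local-global principles for constant reductive groups over semi-global fields}, Michigan Math. J. \textbf{72} (2022).

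\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Principal homogeneous spaces under flasque tori: applications}, J. Algebra \textbf{106} (1987).

\bibitem[Fed]{Fedorov} R.~Fedorov, \emph{Unramified Grothendieck--Serre for simply-connected group schemes satisfying an isotropy condition via unipotent chains}, arXiv preprint, 2022.

\bibitem[FP]{FP} R.~Fedorov and I.~Panin, \emph{A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem[Gil]{Gille} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups \textbf{7} (2002).

\bibitem[GS]{GS} P.~Gille and A.~Stavrova, \emph{R-equivalence on reductive group schemes}, arXiv:2107.01950.

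\bibitem[Guo]{Guo} N.~Guo, \emph{Grothendieck--Serre for quasi-split groups over two-dimensional regular local rings}, arXiv:2611.29864.

\bibitem[HHK]{HHK} D.~Harbater, J.~Hartmann, and D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. \textbf{137} (2015).

\bibitem[KV]{KV} M.~Karoubi and O.~Villamayor, \emph{$K$-th\'eorie alg\'ebrique et $K$-th\'eorie topologique.~I}, Math. Scand. \textbf{28} (1971).

\bibitem[Lev]{Levine} M.~Levine, \emph{The homotopy coniveau tower}, J. Topol. \textbf{1} (2008).

\bibitem[Liu]{Liu} F.~Liu, \emph{The unramified Grothendieck--Serre conjecture}, arXiv:2609.20015.

\bibitem[Oja]{Ojanguren} M.~Ojanguren, \emph{A non-trivial locally trivial algebra}, J. Algebra \textbf{29} (1974).

\bibitem[Pan]{Panin} I.~Panin, \emph{Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field}, Izv. Math. \textbf{84} (2020).

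\bibitem[Qui1]{Quillen67} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

\bibitem[Qui2]{Quillen76} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976).

\bibitem[RRW]{RRW} \emph{Retract rationality, $R$-equivalence and weak approximation in semisimple simply connected groups}, preprint, arXiv:2612.19010.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. \textbf{151--153}, Springer, 1970.

\bibitem[SP]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tur]{Tur} A.~Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms}, arXiv:2612.04284.

\end{thebibliography}
\end{document}
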